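\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfX}{\mathbf X}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The matrix version of Baker's conjecture by diagonalization]{A short proof of the matrix version\\ of Baker's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in full generality, of the theorem of Das and Simmons that the matrix Veronese curve and its analogues in several variables are strongly nonplanar, and hence strongly extremal. Their combinatorial argument is replaced by a single change of basis.
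\end{abstract}

\maketitle

\section{Introduction}

In 1932 Mahler \cite{Mahler} conjectured that $(x,x^2,\ldots,x^n)$ is very well approximable only for a null set of real numbers $x$. Sprind\v zuk \cite{Sprindzuk} proved this in the 1960s. Baker \cite[p.~96]{Baker} then asked for the corresponding statement in multiplicative approximation, and Kleinbock and Margulis \cite{KM} obtained it from their theorem on nondegenerate manifolds.

Both problems still make sense when $x$ is replaced by a square matrix. Kleinbock \cite[\S3.3]{Kleinbock} settled the matrix form of Mahler's problem by showing that a connected analytic manifold is extremal as soon as one of its points is not very well approximable. The matrix form of Baker's problem was raised by Beresnevich, Kleinbock, and Margulis \cite[\S7.1]{BKM} and solved by Das and Simmons \cite{DS}. A theorem of Kleinbock, Margulis, and Wang \cite{KMW} reduces it to an algebraic statement, namely that the minors of the block matrix $(X\;X^2\;\cdots\;X^n)$ satisfy no affine relation. This statement, in a version with several matrix variables, is the main theorem of \cite{DS}. It is proved there by expanding each minor as a sum over collections of paths in a directed multigraph, constructing a distinguished collection for each minor, and inducting along a suitable partial order. We know of no other proof in the literature.

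Here we prove the same theorem without expanding the minors. Once an identity block is adjoined, an affine relation among the minors becomes a multilinear form in the rows, and a change of basis only multiplies this form by a scalar. If $X$ is diagonalizable, then after changing to an eigenbasis each row depends on just one eigenvalue and its eigenvector. The rows can thus be varied independently, which forces the form to vanish.

The last step is a homogeneous version of a principle already found in \cite[Proposition~2.2]{KMW}: a matrix whose rows are nondegenerate functions of separate variables is strongly nonplanar. The change of basis is the classical one that turns a Krylov matrix into a rescaled Vandermonde matrix. Our contribution is to observe that together they give the whole theorem. Both steps are carried out in full below.

\subsection{Diophantine approximation of matrices}

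Let $\MM_{m,s}$ be the space of real $m\times s$ matrices. We write $Y\oplus Y'$ for the matrix obtained by placing $Y'$ to the right of $Y$, and $I$ for the $m\times m$ identity matrix. A matrix $Y\in\MM_{m,s}$ is \emph{very well approximable} if, for some $\varepsilon>0$, there are infinitely many $\qq\in\Z^s\setminus\{0\}$ for which
\[
\|Y\qq-\pp\|^m<\|\qq\|^{-s(1+\varepsilon)}
\]
has a solution $\pp\in\Z^m$. It is \emph{very well multiplicatively approximable} if the same is true of the weaker inequality
\[
\prod_{i=1}^m|(Y\qq-\pp)_i|<\prod_{j=1}^s\max(|q_j|,1)^{-(1+\varepsilon)}.
\]
A map $F:\R^d\to\MM_{m,s}$ is \emph{extremal} (resp.\ \emph{strongly extremal}) if the set of $x$ for which $F(x)$ is very well approximable (resp.\ very well multiplicatively approximable) is Lebesgue null.

\begin{definition}
The \emph{Pl\"ucker embedding} $\phi:\MM_{m,s}\to\R^c$ has as its coordinates the determinants of all nonempty square submatrices, which we call \emph{minors}. A polynomial map $F:\R^d\to\MM_{m,s}$ is \emph{strongly nonplanar} if $\phi\circ F(\R^d)$ lies in no affine hyperplane. Equivalently, the minors of $F$ and the constant $1$ are linearly independent functions on $\R^d$.
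\end{definition}

\begin{remark}
We attach these notions to parametrizations because the image of a polynomial map may be singular. Nothing is lost by doing so. Linearly independent polynomials remain independent on every ball, which is the condition used in \cite{KMW}. By Taylor's formula, it is also equivalent to require that the partial derivatives of $\phi\circ F$ of positive order span $\R^c$ at every point, which is the nondegeneracy condition used in \cite{DS}.
\end{remark}

As in \cite{DS}, the Diophantine consequences come from the following result. It plays no part in the proof of strong nonplanarity.

\begin{theorem}[{\cite[Theorem~2.1]{KMW}}]
\label{thm:KMW}
A strongly nonplanar polynomial map $F:\R^d\to\MM_{m,s}$ is strongly extremal.
\end{theorem}

This is the case of Lebesgue measure in the cited theorem. Its additional ``goodness'' hypothesis holds for all real-analytic maps, as is noted after its statement in \cite{KMW}.

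\subsection{Main results}

The results in this subsection are due to Das and Simmons \cite{DS}, and only the proof is new. Throughout, $m$, $n$, and $r$ are positive integers.

\begin{theorem}
\label{thm:curve}
The map $X\mapsto X\oplus X^2\oplus\cdots\oplus X^n$ from $\MM_{m,m}$ to $\MM_{m,mn}$ is strongly nonplanar.
\end{theorem}

Combining this with Theorem~\ref{thm:KMW} answers the question of \cite{BKM}.

\begin{corollary}[Matrix version of Baker's conjecture]
The set of $X\in\MM_{m,m}$ such that $X\oplus X^2\oplus\cdots\oplus X^n$ is very well multiplicatively approximable has Lebesgue measure zero.
\end{corollary}

In several variables, the curve is replaced by a Veronese manifold.

\begin{theorem}
\label{thm:manifold}
The map
\[
(X_1,\ldots,X_r)\mapsto\bigoplus_{1\le n_1+\cdots+n_r\le n}X_1^{n_1}\cdots X_r^{n_r}
\]
on $\MM_{m,m}^r$ is strongly nonplanar, and therefore strongly extremal.
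\end{theorem}

More generally, one may use any set of monomials and order the factors of each one at will. For a monomial $p$ in noncommuting variables $x_1,\ldots,x_r$, let $\pi(p)$ be the ordinary monomial obtained by letting the variables commute.

\begin{theorem}
\label{thm:main}
Let $\bfP=(p_1,\ldots,p_n)$ be a sequence of nonconstant monomials in the noncommuting variables $x_1,\ldots,x_r$, no two of which have the same image under $\pi$. Then the map
\[
\psi_\bfP:\MM_{m,m}^r\to\MM_{m,mn},\qquad
\psi_\bfP(\bfX)=p_1(\bfX)\oplus\cdots\oplus p_n(\bfX),
\]
is strongly nonplanar, and therefore strongly extremal.
\end{theorem}

Theorem~\ref{thm:main} contains Theorems~\ref{thm:curve} and~\ref{thm:manifold}, so it is the only one that needs a proof.

\begin{remark}
\label{rem:sharp}
Both hypotheses are necessary for strong nonplanarity. A constant monomial, which \cite{DS} excludes implicitly, gives a block with constant entries. And if $\pi(p_i)=\pi(p_j)$ with $i\ne j$, then the minors $\det p_i(\bfX)$ and $\det p_j(\bfX)$ coincide, as is pointed out in \cite{DS}.
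\end{remark}

\section{Maximal minors}

We recall three standard facts. For $Z\in\MM_{m,N}$ and an $m$-element set $K\subset\{1,\ldots,N\}$, let $Z_K$ be the square matrix formed by the columns of $Z$ indexed by $K$. Given real coefficients $c_K$, put
\begin{equation}
\label{eq:Omega}
\Omega(Z)=\sum_K c_K\det Z_K.
\end{equation}
We also write $\Omega(z_1,\ldots,z_m)$ for $\Omega(Z)$, where $z_1,\ldots,z_m\in\R^N$ are the rows of $Z$.

\begin{itemize}
\item[(a)] \emph{$\Omega$ is linear in each row, and $\Omega=0$ only if every $c_K$ is zero.} Indeed, $c_K$ is the value of $\Omega$ on the standard basis vectors indexed by $K$, taken in increasing order.

\item[(b)] \emph{$\Omega(HZ)=\det(H)\,\Omega(Z)$ for all $H\in\MM_{m,m}$.} This holds because $(HZ)_K=HZ_K$.

\item[(c)] \emph{If $Z=I\oplus Y$, then up to sign and order the determinants $\det Z_K$ are the constant $1$ and the minors of $Y$, each listed once.} Indeed, suppose that $K$ selects the columns of $I$ indexed by $S$ and the columns of $Y$ indexed by $J$. Expanding along the former gives, up to sign, the minor of $Y$ with rows $\{1,\ldots,m\}\setminus S$ and columns $J$. It gives $1$ when $J$ is empty.
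\end{itemize}

\section{Proof of Theorem \ref{thm:main}}

Put $p_0=1$ and $N=m(n+1)$, and let
\[
\Psi(\bfX)=I\oplus\psi_\bfP(\bfX)=p_0(\bfX)\oplus\cdots\oplus p_n(\bfX)\in\MM_{m,N}.
\]
Suppose that a function $\Omega$ of the form \eqref{eq:Omega} satisfies $\Omega(\Psi(\bfX))=0$ for all $\bfX\in\MM_{m,m}^r$. By (a) and (c), it is enough to show that $\Omega=0$.

For $\lambda\in\R^r$ and a row vector $h\in\R^m$, let
\[
v(\lambda,h)=p_0(\lambda)h\oplus\cdots\oplus p_n(\lambda)h\in\R^N.
\]
These vectors span $\R^N$. For if $a_0\oplus\cdots\oplus a_n$ is orthogonal to all of them, then $\sum_\ell(a_\ell\cdot h)\,p_\ell(\lambda)=0$ for all $\lambda$ and $h$. The functions $p_0(\lambda),\ldots,p_n(\lambda)$ are distinct monomials, so $a_\ell\cdot h=0$ for all $\ell$ and $h$, and hence every $a_\ell$ is zero.

Now take any $\lambda_1,\ldots,\lambda_m\in\R^r$ and any invertible $H\in\MM_{m,m}$, with rows $h_1,\ldots,h_m$. Define $\bfX=(X_1,\ldots,X_r)$ by
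\[
X_k=H^{-1}\diag(\lambda_{1,k},\ldots,\lambda_{m,k})\,H,
\]
where $\lambda_{i,k}$ is the $k$th coordinate of $\lambda_i$. Then
\begin{equation}
\label{eq:diag}
H\,p_\ell(\bfX)=\diag\bigl(p_\ell(\lambda_1),\ldots,p_\ell(\lambda_m)\bigr)\,H
\qquad(0\le\ell\le n),
\end{equation}
so the $i$th row of $H\Psi(\bfX)$ is $v(\lambda_i,h_i)$. By (b),
\[
\Omega\bigl(v(\lambda_1,h_1),\ldots,v(\lambda_m,h_m)\bigr)=\det(H)\,\Omega(\Psi(\bfX))=0.
\]
The left side is continuous in $H$ and invertible matrices are dense, so it vanishes for all $h_1,\ldots,h_m\in\R^m$. Thus the multilinear form $\Omega$ vanishes whenever all of its arguments lie in a certain spanning set of $\R^N$, and so $\Omega=0$.

This proves that $\psi_\bfP$ is strongly nonplanar. Strong extremality follows by Theorem~\ref{thm:KMW}. \qed

\section{Concluding remarks and further questions}

\subsection{Polynomials in place of monomials}

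Identity \eqref{eq:diag} holds for every real polynomial in noncommuting variables. The only other property of $p_0,\ldots,p_n$ that we used is their linear independence as functions on $\R^r$. The same proof therefore gives the conclusion of Theorem~\ref{thm:main} for all noncommutative polynomials $p_1,\ldots,p_n$ such that $1,\pi(p_1),\ldots,\pi(p_n)$ are linearly independent, where $\pi$ is extended linearly. It also shows that the simultaneously diagonalizable tuples alone rule out every affine relation among the minors. This explains why the order of the factors in each $p_\ell$ is irrelevant.

\subsection{Monomials with the same commutative image}

If the $\pi(p_\ell)$ are not distinct, strong nonplanarity fails by Remark~\ref{rem:sharp}, and Das and Simmons \cite[\S4.3]{DS} ask whether $\psi_\bfP$ must nevertheless be extremal. For every $m$ it need not be, even when the $p_\ell$ themselves are distinct. The Amitsur--Levitzki theorem \cite{AL} states that
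\[
\sum_{\sigma\in S_{2m}}\sgn(\sigma)\,X_{\sigma(1)}\cdots X_{\sigma(2m)}=0
\qquad\text{for all }X_1,\ldots,X_{2m}\in\MM_{m,m}.
\]
Let $\bfP$ list the $(2m)!$ monomials $x_{\sigma(1)}\cdots x_{\sigma(2m)}$, and let $\qq$ be the integer column vector whose block indexed by $\sigma$ is $\sgn(\sigma)(1,0,\ldots,0)^{T}$. Then $\psi_\bfP(\bfX)\qq=0$ for all $\bfX$. Taking integer multiples of $\qq$ shows that every $\psi_\bfP(\bfX)$ is very well approximable.

It would be interesting to have an explicit description of the sequences $\bfP$ for which $\psi_\bfP$ is strongly extremal. The general criteria for extremality in \cite{ABRdS} and for strong extremality in \cite[\S3.4]{BdS} are a natural starting point.

\begin{thebibliography}{99}

\bibitem{ABRdS}
M.~Aka, E.~Breuillard, L.~Rosenzweig, and N.~de Saxc\'e, \emph{Diophantine approximation on matrices and Lie groups}, Geom. Funct. Anal. \textbf{28} (2018), 1--57.

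\bibitem{AL}
S.~A. Amitsur and J.~Levitzki, \emph{Minimal identities for algebras}, Proc. Amer. Math. Soc. \textbf{1} (1950), 449--463.

\bibitem{Baker}
A.~Baker, \emph{Transcendental number theory}, Cambridge University Press, 1975.

\bibitem{BKM}
V.~Beresnevich, D.~Kleinbock, and G.~Margulis, \emph{Non-planarity and metric Diophantine approximation for systems of linear forms}, J. Th\'eor. Nombres Bordeaux \textbf{27} (2015), 1--31.

\bibitem{BdS}
E.~Breuillard and N.~de Saxc\'e, \emph{A subspace theorem for manifolds}, arXiv:2101.04055.

\bibitem{DS}
T.~Das and D.~Simmons, \emph{A proof of the matrix version of Baker's conjecture in Diophantine approximation}, Math. Proc. Cambridge Philos. Soc. \textbf{167} (2019), 159--169. Section numbers refer to arXiv:1510.09195.

\bibitem{Kleinbock}
D.~Kleinbock, \emph{An `almost all versus no' dichotomy in homogeneous dynamics and Diophantine approximation}, Geom. Dedicata \textbf{149} (2010), 205--218.

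\bibitem{KM}
D.~Kleinbock and G.~Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. (2) \textbf{148} (1998), 339--360.

\bibitem{KMW}
D.~Kleinbock, G.~Margulis, and J.~Wang, \emph{Metric Diophantine approximation for systems of linear forms via dynamics}, Int. J. Number Theory \textbf{6} (2010), 1139--1168.

\bibitem{Mahler}
K.~Mahler, \emph{\"Uber das Ma\ss\ der Menge aller $S$-Zahlen}, Math. Ann. \textbf{106} (1932), 131--139.

\bibitem{Sprindzuk}
V.~G. Sprind\v zuk, \emph{Mahler's problem in metric number theory}, Translations of Mathematical Monographs, vol.~25, American Mathematical Society, 1969.

\end{thebibliography}

\end{document}
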